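# The sharp exponent of rapid decay for graph products

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ciobanu, Holt and Rees proved that a graph product of finitely many groups with the rapid decay property (RD) has RD. We determine the optimal exponent in this theorem, in terms of the graph and the exponents of the vertex groups, with no logarithmic loss. For a right-angled Artin or Coxeter group $G$, the best constant in the RD inequality on the ball of radius $R$ is of order exactly $R^d$, where $2d=\max\{3m+n: F_2^m\times\mathbb Z^n\hookrightarrow G\}$. We also characterise RD for graph products of finitely generated groups over countable graphs, and we find the optimal exponent in the Druţu–Sapir theorem on relatively hyperbolic groups.

## 1. Introduction

Let $G$ be a group with a length function $\ell$. We assume that $\ell(g)\ge1$ for $g\neq1$. This costs nothing, since one may add $1$ to the length of every nontrivial element. Finitely generated groups carry a word length unless we say otherwise.

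For $f\in\mathbb CG$, let $\|f\|_*$ be the norm of convolution by $f$ on $\ell^2(G)$. For $S\subseteq G$ put
$$\rho(S)=\sup\{\|f\|_*/\|f\|_2:\ 0\ne f\in\mathbb CG,\ \operatorname{supp}f\subseteq S\},\qquad \rho_G(R)=\rho(\{g:\ell(g)\le R\}).$$
The *degree of rapid decay* [N1] is
$$\operatorname{rd}(G)=\operatorname{rd}(G,\ell)=\limsup_{R\to\infty}\frac{\log\rho_G(R)}{\log R}.$$
It is finite exactly when $G$ has RD with respect to $\ell$. Splitting $f$ along dyadic annuli shows that it is the infimum of the exponents $s$ for which an inequality $\|f\|_*\le C\|(1+\ell)^sf\|_2$ holds. The symbols $\lesssim,\gtrsim,\asymp$ denote estimates valid for all $R\ge1$, with constants independent of $R$.

### Previous results

Haagerup [Ha] proved RD for free groups, and Jolissaint [J] proved that it passes to direct and free products. Ciobanu, Holt and Rees [CHR] extended this to graph products over finite graphs. Their exponent exceeds those of the clique subgroups by an amount that grows linearly with the number of vertices.

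Sapir [S] reproved their theorem using a relative centroid property. Chatterji and Gautero [CG] treated polynomially distorted graphs of groups. There are also versions for quantum groups [CF] and for subexponential decay [KPT], as well as operator-valued inequalities [CKL, OS]. For a right-angled Artin group whose graph has clique number $\omega$, the centroid count of [CR, S] gives the exponent $3\omega/2$. Druţu and Sapir [DS1] proved that a relatively hyperbolic group inherits RD from its peripheral subgroups, with an additive loss of at least $3/2$ in the exponent.

These results do not determine the optimal exponent. Nica showed that it is half the growth degree for groups of polynomial growth [N1], and that it is $3/2$ for non-elementary hyperbolic groups [N2]. The problem of computing it for other groups is raised in [N1, §4] and in Chatterji's survey [Ch, §1].

### New results

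Let $\Gamma$ be a finite simplicial graph with vertex set $V$, and let $G$ be the graph product of nontrivial groups $(G_w,\ell_w)$, $w\in V$. As in [CHR], $\ell(g)$ is the sum of the lengths of the syllables in a reduced expression for $g$. It is a word length if all the $\ell_w$ are.

For $U\subseteq V$, let $G_U$ be the subgroup generated by the $G_w$ with $w\in U$. The *factors* of $U$ are the vertex sets of the connected components of the complement of the graph induced on $U$. Thus $G_U$ is the direct product of the groups $G_K$, where $K$ runs over the factors of $U$. A set with exactly one factor is *irreducible*. An irreducible set is *dihedral* if it consists of two vertices whose groups both have order $2$.

Let numbers $d_w\ge0$ be given, with $d_w=0$ whenever $G_w$ is finite. For irreducible $K$ and arbitrary $U$, define
$$\delta(K)=\begin{cases}d_w&\text{if }K=\{w\},\\ 1/2&\text{if }K\text{ is dihedral},\\ 3/2&\text{otherwise,}\end{cases}\qquad\quad d(U)=\max_{U'\subseteq U}\ \sum_{K\text{ a factor of }U'}\delta(K).$$

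**Theorem A.**

1. If $\rho_{G_w}(R)\lesssim R^{d_w}$ for every $w$, then $\rho_G(R)\lesssim R^{d(V)}$.
2. If $\rho_{G_w}(R)\asymp R^{d_w}$ for every $w$, then $\rho_G(R)\asymp R^{d(V)}$.
3. Suppose that every $G_w$ has RD, and take $d_w=\operatorname{rd}(G_w)$. Then $\operatorname{rd}(G)\le d(V)$. Equality holds provided that $\operatorname{rd}(G_J)=\sum_{w\in J}d_w$ for every clique $J$.

The proviso in (3) concerns only direct products of vertex groups. It holds whenever each $\log\rho_{G_w}(R)/\log R$ converges, and it holds trivially if $\Gamma$ has no edges. Part (2) applies, for example, if each vertex group is finitely generated and either virtually nilpotent or hyperbolic.

**Corollary B.**

1. Let $G$ be a graph product of finitely many cyclic groups, for instance a right-angled Artin or Coxeter group. Then $\rho_G(R)\asymp R^d$, where
$$2d=\max\{3m+n:\ F_2^m\times\mathbb Z^n\text{ embeds in }G\}.$$
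2. If $G_1$ and $G_2$ are nontrivial and not both of order $2$, then
$$\operatorname{rd}(G_1*G_2)=\max\{3/2,\operatorname{rd}(G_1),\operatorname{rd}(G_2)\}.$$

For example, the right-angled Artin group of a cycle of length at least $5$ has degree exactly $2$, where the centroid bound is $3$. If $\Gamma$ has no induced square, its right-angled Artin group has degree at most $\omega/2+1$, where the centroid bound is $3\omega/2$.

The theorem of [CHR] fails for infinite graphs: $\mathbb Z*\mathbb Z^2*\mathbb Z^3*\cdots$ has RD for no length function (see [S] and [KPT, Theorem 2.13]). The next result identifies all the obstructions.

**Theorem C.** Let $G$ be a graph product of nontrivial finitely generated groups over a countable graph. Then $G$ has RD with respect to some length function if and only if both of the following hold:

- $\sup_w\operatorname{rd}(G_w)<\infty$;
- there is an $m$ such that every finite $U\subseteq V$ has at most $m$ factors $K$ with $G_K$ infinite.

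Moreover, $\inf_\ell\operatorname{rd}(G,\ell)=\sup_{U\text{ finite}}\operatorname{rd}(G_U)$.

The method also removes the loss in the Druţu–Sapir theorem.

**Theorem D.** Let $G$ be finitely generated and hyperbolic relative to finitely generated subgroups $H_1,\dots,H_m$, where $m\geq 1$. If $s\ge3/2$ and $\rho_{H_i}(R)\lesssim R^s$ for all $i$, then $\rho_G(R)\lesssim R^s$. If $G$ contains $F_2$, then
$$\operatorname{rd}(G)=\max\{3/2,\operatorname{rd}(H_1),\dots,\operatorname{rd}(H_m)\}.$$

### Method

We reduce a sum over triangles in $G$ to sums over central triangles in subgroups. This idea goes back to Haagerup, and we use it in the form developed in [DS1, S]. Those arguments multiply the bound for the subgroup by a count of the possible positions of the centre on the three sides.

The new point is that these two quantities cannot be large together. If a side has many possible positions, then most of the corresponding central pieces are short in an entire irreducible direct factor (Lemmas 4.2 and 4.3). A weighted centroid criterion (Proposition 2.3) turns this into a sharp estimate.

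## 2. Triangles

A *triangle* in a group $G$ is a triple $(g_1,g_2,g_3)$ with $g_1g_2g_3=1$. Indices of sides are taken modulo $3$. For finitely supported functions $f_i\ge0$, put
$$T(f_1,f_2,f_3)=\sum_{g_1g_2g_3=1}f_1(g_1)f_2(g_2)f_3(g_3).$$
Let $\tau(S_1,S_2,S_3)$ be the least constant such that $T(f_1,f_2,f_3)\le\tau\prod_i\|f_i\|_2$ whenever $\operatorname{supp}f_i\subseteq S_i$.

The constant $\tau$ is invariant under cyclic permutations, and $\rho(S)=\tau(S,G,G)$ by duality. Hence $\tau(S_1,S_2,S_3)\le\min_i\rho(S_i)$.

If $S$ lies in a subgroup $H$, then $\rho(S)$ is the same in $H$ and in $G$, because $\ell^2(G)$ is a sum of copies of the regular representation of $H$. Every length function on a finitely generated group is at most a multiple of its word length. So for a finitely generated subgroup $H\le G$, with its own word length, there is a $C$ such that
$$\rho_G(R)\ge\rho_H(R/C).\tag{1}$$

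**Lemma 2.1.**

(a) If a homomorphism $\pi$ is injective on one of the sets $S_i$, then $\tau(S_1,S_2,S_3)\le\tau(\pi S_1,\pi S_2,\pi S_3)$.

(b) In a direct product $G'\times G''$,
$$\tau(S_1'\times S_1'',S_2'\times S_2'',S_3'\times S_3'')=\tau(S_1',S_2',S_3')\,\tau(S_1'',S_2'',S_3'').$$

*Proof.* (a) We may assume that $\pi$ is injective on $S_1$. Let $F_i(h)$ be the $\ell^2$-norm of $f_i$ on $\pi^{-1}(h)$, so that $\|F_i\|_2=\|f_i\|_2$. Fix a triangle $(h_1,h_2,h_3)$ in the target. At most one $g_1\in S_1$ lies over $h_1$, and then $g_2$ and $g_3$ determine each other. By Cauchy–Schwarz, the triangles over $(h_1,h_2,h_3)$ contribute at most $\prod_iF_i(h_i)$. Summing gives $T(f_1,f_2,f_3)\le T(F_1,F_2,F_3)$.

(b) Product functions give $\ge$. For $\le$, fix a triangle in $G'$ and apply the inequality in $G''$. Then apply the inequality in $G'$ to the functions $g'\mapsto\|f_i(g',\cdot)\|_2$. ∎

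In particular, for $H=H_1\times\dots\times H_m$ with the sum of the length functions,
$$\prod_i\rho_{H_i}(R/m)\le\rho_H(R)\le\prod_i\rho_{H_i}(R).\tag{2}$$

The following lower bounds are essentially known [N1, N2]. We need them at every scale, so we include proofs.

**Lemma 2.2.** We have $\rho_{F_2}(R)\gtrsim R^{3/2}$. Every infinite finitely generated group $H$ satisfies $\rho_H(R)\gtrsim R^{1/2}$.

*Proof.* On $F_2$, let $f(g)=3^{-|g|/2}$ for $|g|\le2n$ and $f(g)=0$ otherwise. Then $\|f\|_2^2\le4n$.

Given $n_1,n_2,n_3\in\{1,\dots,n\}$, there are $24\cdot3^{n_1+n_2+n_3-3}$ triples of reduced words $x_i$ of lengths $n_i$ with distinct last letters. Distinct triples give distinct triangles $(x_ix_{i+1}^{-1})_i$, and each contributes $3^{-n_1-n_2-n_3}$ to $T(f,f,f)$. So $T(f,f,f)\ge\frac89n^3$, and $\rho_{F_2}(2n)\ge n^{3/2}/9$.

Now let $B_k$ be the ball of radius $k$ in $H$. If $H$ is amenable, then $\|1_{B_n}\|_*=|B_n|$, so $\rho_H(n)\ge|B_n|^{1/2}\ge n^{1/2}$.

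Otherwise Følner's criterion gives an $\varepsilon>0$ with $|B_{k+1}|\ge(1+\varepsilon)|B_k|$ for all $k$. The unit vectors $b_k=|B_k|^{-1/2}1_{B_k}$ then satisfy $\langle b_j,b_k\rangle\le(1+\varepsilon)^{-|j-k|/2}$. So $f=\sum_{k=1}^{2n}b_k$ has $\|f\|_2^2\le Cn$. Also
$$T(b_j,b_k,b_{j+k})=\big(|B_j||B_k|/|B_{j+k}|\big)^{1/2}\ge1.$$
Hence $T(f,f,f)\ge n^2$, and $\rho_H(2n)\ge C^{-3/2}n^{1/2}$. ∎

**Proposition 2.3 (weighted centroid criterion).** Let $S\subseteq G$, let $\Theta$ be a finite set, and let $M,E>0$. Suppose that every $g\in G$ is given a finite set of *cuts*. Each cut $c$ has a factorisation $g=xay^{-1}$, a *type* in $\Theta$, and a *scale* $t(c)\in\{1,2,4,\dots\}$. Assume the following.

(i) For every $g$, the sum of $1/t(c)$ over the cuts of $g$ is at most $M$.

(ii) For every triangle with $g_1\in S$, cuts of its three sides have been chosen whose factorisations have the form $g_i=x_ia_ix_{i+1}^{-1}$. The list $\lambda=(\theta_i,t_i)_{i=1}^3$ of their types and scales is the *label* of the triangle.

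(iii) For each label $\lambda$ that occurs, let $S_i^\lambda$ be the set of the elements $a_i$ coming from triangles with that label, and put $\tau_\lambda=\tau(S_1^\lambda,S_2^\lambda,S_3^\lambda)$. Then one of the following holds.

- (I) $\tau_\lambda\le E\max(t_1,t_2,t_3)^{-3/2}$.
- (II) For some ordering $(i,j,k)$ of $(1,2,3)$ with $t_j\ge t_k$, all cuts of type $\theta_i$ have the same scale, and $\tau_\lambda\le E\,t_i^{-1/2}t_j^{-1}$.

Then $\rho(S)\le60\,|\Theta|^3M^{3/2}E$.

*Proof.* Let $f_i\ge0$ be finitely supported, with $\|f_i\|_2=1$ and $\operatorname{supp}f_1\subseteq S$. Fix the types $\theta_1,\theta_2,\theta_3$. Let $n_i(g,t)$ be the number of cuts of $g$ of type $\theta_i$ and scale $t$, and put
$$\varphi_i(t)=\Big(\frac1t\sum_gn_i(g,t)f_i(g)^2\Big)^{1/2}.$$
Set $\varphi_i(t)=0$ for $t<1$. By (i), $\sum_t\varphi_i(t)^2\le M$.

Fix a label $\lambda$ with these types. Define $F_i(x,a,y)=f_i(xay^{-1})$ if $a\in S_i^\lambda$ and $(x,a,y)$ is the factorisation of a cut of type $\theta_i$ and scale $t_i$. Otherwise put $F_i(x,a,y)=0$. Then $\|F_i\|_2\le t_i^{1/2}\varphi_i(t_i)$.

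A triangle is determined by its elements $x_i$ and $a_i$, and $a_1a_2a_3=1$. The trace of a product of three matrices is at most the product of their Hilbert–Schmidt norms. So the triangles with label $\lambda$ contribute to $T(f_1,f_2,f_3)$ at most
$$\sum_{a_1a_2a_3=1}\ \sum_{x_1,x_2,x_3}\prod_iF_i(x_i,a_i,x_{i+1})\le\sum_{a_1a_2a_3=1}\prod_i\|F_i(\cdot,a_i,\cdot)\|_2\le\tau_\lambda\prod_it_i^{1/2}\varphi_i(t_i).$$

We now sum over the scales, using Cauchy–Schwarz in $t$ for two of the $\varphi$'s and the bound $M^{1/2}$ for the third. The labels that satisfy (I) and have $t_i$ as their largest scale contribute at most
$$E\sum_{m,n\ge0}2^{-(m+n)/2}\sum_t\varphi_i(t)\varphi_j(2^{-m}t)\varphi_k(2^{-n}t)\le12EM^{3/2}.$$
The labels that satisfy (II) for a given ordering all have the same $t_i$. They contribute at most
$$E\,\varphi_i(t_i)\sum_{m\ge0}2^{-m/2}\sum_t\varphi_j(t)\varphi_k(2^{-m}t)\le4EM^{3/2}.$$
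There are three choices of $i$ in the first case and six orderings in the second. Summing over the $|\Theta|^3$ triples of types finishes the proof. ∎

## 3. Preliminaries on graph products

Write $\operatorname{lk}U$ for the set of vertices adjacent to every vertex of $U$, and $\operatorname{st}w=\{w\}\cup\operatorname{lk}w$.

The function $d$ is monotone, and $d(P\cup Q)=d(P)+d(Q)$ whenever $Q\subseteq\operatorname{lk}P$. So every irreducible $K$ satisfies
$$\delta(K)+d(\operatorname{lk}K)\le d(K)+d(\operatorname{lk}K)\le d(V).\tag{3}$$

A *syllable* is a nontrivial element of a vertex group. It is a *$U$-syllable* if its vertex lies in $U$. We use Green's normal form theorem [Gr, Theorem 3.9] in the following form.

- Any word in syllables can be brought to reduced form by swapping consecutive syllables with adjacent vertices, and by merging or cancelling consecutive syllables with the same vertex.
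- A word is reduced if and only if any two syllables with the same vertex $w$ are separated by a syllable whose vertex is outside $\operatorname{st}w$.
- Any two reduced words for the same element differ by swaps.

In particular, $G_U$ is the graph product over $U$, and it consists of the elements that have only $U$-syllables. We write $\rho_U=\rho_{G_U}$.

Let $\ell_U(g)$ be the total length of the $U$-syllables of $g$. We use the same notation for sets of syllables. The retraction $\pi_U:G\to G_U$, which kills the other vertex groups, increases none of the functions $\ell_{U'}$.

**Lemma 3.1.** Let $S_i\subseteq G_{U_i}$ for $i=1,2,3$, and suppose that $U_1\cap U_2\cap U_3=P\cup Q$ with $Q\subseteq\operatorname{lk}P$. Suppose that $\ell_P\le r$ on one of the $S_i$, and that $\ell_Q\le R$ on one of the $S_i$, possibly a different one. Then $\tau(S_1,S_2,S_3)\le\rho_P(r)\rho_Q(R)$.

*Proof.* Apply Lemma 2.1(a) with $\pi_{U_1},\pi_{U_2},\pi_{U_3}$ in turn. At step $i$ the current $i$-th set lies in $G_{U_i}$, on which $\pi_{U_i}$ is injective. The resulting sets lie in $G_P\times G_Q$ and satisfy the same length bounds. Each is contained in the product of its two projections, so Lemma 2.1(b) gives the claim. ∎

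We give the occurrences of syllables in a reduced word for $g$ the usual dependence order, familiar from the theory of heaps. It is generated by the relations $z<z'$, where $z$ precedes $z'$ and their vertices are equal or non-adjacent. This poset does not depend on the reduced word, and its linear extensions are the reduced words for $g$.

Suppose that the syllables of $g$ are partitioned as $X\sqcup Z\sqcup Y$, with $X$ closed downwards and $Y$ closed upwards. Then some linear extension lists $X$, then $Z$, then $Y$. We write the resulting reduced factorisation as $g=[X][Z][Y]$.

**Lemma 3.2.** Every left coset $\xi$ of $G_U$ contains a unique element $\operatorname{rep}(\xi)$ none of whose maximal syllables is a $U$-syllable.

*Proof.* An element of $\xi$ with the fewest syllables has this property.

For uniqueness, let $x$ have the property and let $1\ne a\in G_U$. Concatenate reduced words for $x$ and $a$. If the result were not reduced, then for some $w\in U$ the last $w$-syllable of $x$ would be followed in $x$ only by $\operatorname{lk}w$-syllables. That syllable would be maximal in $x$, a contradiction. So the concatenation is reduced, and its last syllable is a maximal syllable of $xa$ with vertex in $U$. ∎

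## 4. Cutting along a tree

In this section $V$ is irreducible and $|V|\ge2$. Fix $v\in V$ and put
$$A=G_{V\setminus\{v\}},\qquad D=G_{\operatorname{lk}v},\qquad B=G_{\operatorname{st}v}=G_v\times D.$$
Both $V\setminus\{v\}$ and $\operatorname{st}v$ are proper subsets of $V$. The presentation of $G$ gives the standard splitting $G=A*_DB$. Its Bass–Serre tree has vertex set $G/A\sqcup G/B$, and the vertices in $G/B$ have degree $|G_v|$.

Let $g\in G$ have $v$-syllables $s_1<\dots<s_n$. Any reduced word for $g$ has the form $h_0s_1h_1\cdots s_nh_n$, where $h_j\in A$, and $h_j\notin D$ for $0<j<n$. Put $\alpha_0=A$ and
$$\beta_j=h_0s_1\cdots h_{j-1}B,\qquad\alpha_j=h_0s_1\cdots h_{j-1}s_jA\qquad(1\le j\le n).$$
The path $\alpha_0,\beta_1,\alpha_1,\dots,\beta_n,\alpha_n$ does not backtrack, so it is the geodesic from $A$ to $gA$. In particular it does not depend on the reduced word.

For a vertex $\xi$ of this geodesic, the *cut of $g$ at $\xi$* is the factorisation $g=xay^{-1}$ given by
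$$x=\operatorname{rep}(\xi),\qquad y=\operatorname{rep}(g^{-1}\xi),\qquad a=x^{-1}gy.$$
Its *middle term* $a$ lies in $A$ if $\xi\in G/A$, and in $B$ if $\xi\in G/B$. The cuts at $\alpha_j$ and $\beta_j$ with $0<j<n$ are *inner cuts of index $j$*. The others, of which there are at most three, are *end cuts*.

For $0\le j\le n$ define a set of syllables of $g$ by
$$Q_j=\{z:\ z\not\le s_j\text{ and }z\not\ge s_{j+1}\},$$
omitting any condition that involves $s_0$ or $s_{n+1}$. This set is order-convex and contains no $v$-syllable.

For $0<j<n$ put $W_j=Q_j\cup\{s_j\}$. Among the factors of the set of vertices occurring in $W_j$, let $K(j)$ be the one that contains $v$. Every vertex occurring in $W_j$ lies in $K(j)\cup\operatorname{lk}K(j)$.

**Lemma 4.1.** Every cut satisfies $\ell(g)=\ell(x)+\ell(a)+\ell(y)$. For an inner cut of index $j$, the following also hold.

(a) The syllables of $a$ belong to $W_j$. The part $x$ contains all $z<s_j$, and the part $y^{-1}$ contains all $z\ge s_{j+1}$.

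(b) We have $|K(j)|\ge2$, and the middle term at $\alpha_j$ is not in $D$.

(c) If $K(j)=\{u,v\}$ is dihedral, then $W_j$ contains exactly one $u$-syllable and one $v$-syllable. The middle term at $\alpha_j$ then lies in $\bar u\,G_{\operatorname{lk}K(j)}$, where $G_u=\{1,\bar u\}$.

*Proof.* For the cut at $\alpha_j$, take $X=\{z\le s_j\}$, $Z=Q_j$ and $Y=\{z\ge s_{j+1}\}$, with $X$ empty if $j=0$ and $Y$ empty if $j=n$. Computing the geodesic from the reduced word $[X][Z][Y]$ gives $\alpha_j=[X]A$ and $g^{-1}\alpha_j=[Y]^{-1}A$. All maximal syllables of $[X]$ and $[Y]^{-1}$ are $v$-syllables. By Lemma 3.2, the cut is $[X][Z][Y]$.

For the cut at $\beta_j$, take $X=\{z<s_j\}$ and $Y=\{z>s_j\}$. The remaining set $Z$ consists of $s_j$ and the syllables incomparable with it, which are $\operatorname{lk}v$-syllables. So $\beta_j=[X]B$ and $g^{-1}\beta_j=[Y]^{-1}B$.

A maximal element of $X$ is covered by $s_j$, so its vertex is not adjacent to $v$. Nor is its vertex $v$, since any two $v$-syllables have another syllable strictly between them in the order. The same holds for the minimal elements of $Y$. By Lemma 3.2, the cut is again $[X][Z][Y]$. These two descriptions give the length identity and (a).

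By the normal form theorem there is a syllable $z$ with $s_j<z<s_{j+1}$ whose vertex is outside $\operatorname{st}v$. It belongs to $Q_j$, which proves (b).

For (c), suppose that $Q_j$ contains two $u$-syllables. Between them in the order lies a syllable with vertex $w\notin\operatorname{st}u$, and this syllable is in $Q_j$ by convexity. Then $w\in K(j)\setminus\{u,v\}$, a contradiction. The remaining assertions follow. ∎

A single syllable may belong to many of the sets $W_j$. The next lemma shows that this cannot happen within the factor containing $v$. Put $\nu=2^{|V|}$ and $J_K=\{j:0<j<n,\ K(j)=K\}$.

**Lemma 4.2.** Every $K$-syllable of $g$ belongs to $W_j$ for at most $\nu$ indices $j\in J_K$.

*Proof.* We may assume that $J_K\neq\emptyset$, so that $K$ is irreducible and contains $v$. The claim is clear for $v$-syllables. For any other syllable $z$, put
$$p(z)=\#\{i:s_i<z\},\qquad q(z)=n-\#\{i:s_i>z\}.$$
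Both functions are order-preserving, and
$$I(z):=\{j:z\in Q_j\}=[p(z),q(z)].$$
Suppose that the vertex of $z$ is at distance $k\ge1$ from $v$ in the complement graph on $K$. We show by induction on $k$ that $|I(z)\cap J_K|\le2^{k-1}$.

If $k=1$, then $z$ is comparable with every $s_i$, so $p(z)=q(z)$.

If $k>1$, choose $w\in K$ at distance $k-1$ from $v$ that is not adjacent in $\Gamma$ to the vertex of $z$. Let $j\in I(z)\cap J_K$. Since $K(j)=K$, the set $Q_j$ contains a $w$-syllable $z'$, and $z'$ is comparable with $z$. If $z'<z$, then $I(z')\supseteq[p(z),j]$. If $z'>z$, then $I(z')\supseteq[j,q(z)]$. By the inductive hypothesis for $z'$, the index $j$ is among the first $2^{k-2}$ or the last $2^{k-2}$ elements of $I(z)\cap J_K$. This proves the bound. ∎

Fix $R\ge1$. Call a cut *near* if $\min(\ell(x),\ell(y))\le R$. We assign types and scales as follows.

- The *type* of a cut records whether its vertex lies in $G/A$ or $G/B$, and whether it is an end cut. For an inner cut of index $j$ it also records $K(j)$.
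- The *scale* of an end cut is $1$. The scale of an inner cut of index $j$ is the largest power of $2$ not exceeding $\max\{1,R/\ell_{K(j)}(W_j)\}$.

The number of types is bounded in terms of $|V|$. Every scale satisfies $t\le R$. For an inner cut with $K(j)=K$, Lemma 4.1(a) and the definition of the scale give
$$\frac1t\le\frac2R\min\{\ell_K(W_j),R\},\qquad\text{and}\qquad\ell_K(a)\le R/t\ \text{ if }t>1.\tag{4}$$
By Lemma 4.1(c), all cuts of a given type with dihedral $K$ have the same scale, independently of $g$.

**Lemma 4.3.** For every $g\in G$, the sum of $1/t$ over the near cuts of $g$ is at most $3+16\nu^2$.

*Proof.* Fix $K$ and put $\mu_j=\min\{\ell_K(W_j),R\}$.

Consider the indices $j\in J_K$ that carry a cut with $\ell(x)\le R$. If there are any, let $m$ be the largest. By Lemma 4.1(a), the set $X=\{z<s_m\}$ has total length at most $R$.

Suppose that $j\in J_K$, that $j<m$, and that $W_j$ contains a $K$-syllable $z\notin X$. Then $z\in Q_j$ and $q(z)\ge m$, so $[j,m]\subseteq I(z)$. By Lemma 4.2, $j$ is among the last $\nu$ elements of $J_K\cap[1,m]$.

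These last $\nu$ indices contribute at most $\nu R$ to $\sum\mu_j$. For each earlier index in $J_K$, all the $K$-syllables of $W_j$ lie in $X$. By Lemma 4.2, the earlier indices contribute at most $\nu\,\ell(X)\le\nu R$ in total.

Next consider the indices in $J_K$ that carry a cut with $\ell(y)\le R$, and let $m$ be the smallest. Now $Y=\{z\ge s_{m+1}\}$ has total length at most $R$. If $j>m$ and $z\in W_j\setminus Y$, then $z\in Q_j$ and $p(z)\le m$, so $[m,j]\subseteq I(z)$. The same argument bounds the sum of these $\mu_j$ by $2\nu R$.

Hence $\sum\mu_j\le4\nu R$, where the sum is over the indices in $J_K$ that carry a near cut. Each index carries two cuts, so by (4) these near cuts contribute at most $16\nu$ to $\sum1/t$. There are at most $\nu$ sets $K$ and at most three end cuts. ∎

## 5. Proof of Theorem A

### The upper bound

We prove part (1) by induction on $|V|$, writing $d=d(V)$. If $|V|\le1$ there is nothing to prove. If $V$ has several factors, the claim follows from (2) and the additivity of $d$. So assume that $V$ is irreducible and $|V|\ge2$.

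We apply Proposition 2.3 to the ball $S$ of radius $R$, using the near cuts of Section 4. Condition (i) is Lemma 4.3.

For condition (ii), take a triangle with $\ell(g_1)\le R$. Put $o_1=1$, $o_2=g_1$ and $o_3=g_1g_2$, so that $g_i=o_i^{-1}o_{i+1}$. Let $\zeta$ be the median of $o_1A,o_2A,o_3A$ in the tree. Then $\xi_i=o_i^{-1}\zeta$ lies on the geodesic from $A$ to $g_iA$, and $g_i^{-1}\xi_i=\xi_{i+1}$.

The cuts of $g_i$ at $\xi_i$ therefore have the form $g_i=x_ia_ix_{i+1}^{-1}$, with $x_i=\operatorname{rep}(\xi_i)$. By Lemma 4.1, each of $x_1,a_1,x_2$ has length at most $R$. So all three cuts are near.

It remains to check (iii) with $E=CR^d$, where $C$ is independent of $R$. Fix a label $\lambda$ that occurs. Put $U=V\setminus\{v\}$ if its cuts are at vertices in $G/A$, and $U=\operatorname{st}v$ otherwise.

If the $i$-th cut is an end cut, put $U_i=U$. If it is inner, let $K_i$ be the set recorded in its type and put $U_i=U\cap(K_i\cup\operatorname{lk}K_i)$. Then $S_i^\lambda\subseteq G_{U_i}$, and $\ell\le R$ on $S_1^\lambda$.

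The set $N=U_1\cap U_2\cap U_3$ is a proper subset of $V$. Lemma 3.1 with $P=\emptyset$ and the inductive hypothesis give
$$\tau_\lambda\lesssim R^{d(N)}.\tag{5}$$
If $t_j>1$, then the $j$-th cut is inner, and $\ell_{K_j}\le R/t_j$ on $S_j^\lambda$ by (4). We may then take $P=N\cap K_j$ and $Q=N\cap\operatorname{lk}K_j$ in Lemma 3.1. Since $R/t_j\ge1$, the inductive hypothesis gives
$$\tau_\lambda\lesssim(R/t_j)^{d(N\cap K_j)}\,R^{d(N\cap\operatorname{lk}K_j)}=(R/t_j)^{d(N)}\,t_j^{\,d(N\cap\operatorname{lk}K_j)}.\tag{6}$$
The implied constants do not depend on $\lambda$.

**Case 1: none of the $K_i$ is dihedral.** Let $t_j$ be the largest of the three scales. If $t_j=1$, then (5) gives (I). Otherwise $d(K_j)\ge\delta(K_j)=3/2$ by Lemma 4.1(b). By (6) and (3),
$$\tau_\lambda\lesssim(R/t_j)^{d(K_j)}R^{d(\operatorname{lk}K_j)}\le R^d\,t_j^{-3/2},$$
which is (I).

**Case 2: some $K_i=\{u,v\}$ is dihedral.** All cuts of this type have the same scale, and we verify (II).

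The vertices in $G/B$ have degree $2$, so none of them is the median of three vertices in $G/A$. Hence $U=V\setminus\{v\}$ and $N\subseteq\{u\}\cup\operatorname{lk}K_i$. Since $d_u=0$, (3) gives
$$d(N)\le d(\operatorname{lk}K_i)\le d-\tfrac12.\tag{7}$$
Let $j,k$ be the other two indices, with $t_j\ge t_k$. If $t_j=1$, then (5), (7) and $t_i\le R$ give (II).

Suppose that $t_j>1$, and consider a triangle with label $\lambda$. Its cuts on sides $i$ and $j$ are inner, so $\zeta$ differs from all three of $o_1A,o_2A,o_3A$. The cut on side $k$ is therefore inner too, and $a_k\notin D$ by Lemma 4.1(b).

If $K_j=K_i$, then Lemma 4.1(c) puts both $a_i$ and $a_j$ in $\bar u\,G_{\operatorname{lk}K_i}$. Since $\bar u^2=1$ and $a_1a_2a_3=1$, this forces $a_k\in G_{\operatorname{lk}K_i}\subseteq D$, a contradiction. So $K_j\ne K_i$.

Both $K_i$ and $K_j$ are irreducible, contain $v$, and have at least two vertices. Hence $K'=K_i\cup K_j$ is irreducible with at least three vertices, and $\delta(K')=3/2$. Since $u$ is not adjacent to $v$, we have $u\notin\operatorname{lk}K_j$, and so $N\cap\operatorname{lk}K_j\subseteq\operatorname{lk}K'$. By (3),
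$$d(N\cap\operatorname{lk}K_j)\le d-\tfrac32.$$
Substituting this and (7) in (6) gives
$$\tau_\lambda\lesssim(R/t_j)^{d-1/2}\,t_j^{\,d-3/2}=R^{d-1/2}\,t_j^{-1}\le R^d\,t_i^{-1/2}t_j^{-1},$$
which is (II).

Proposition 2.3 now gives $\rho_G(R)\lesssim R^d$. This proves part (1).

### The lower bound

We first check that $G_K$ contains $F_2$ when $K$ is irreducible, not dihedral, and has at least two vertices. If $|G_w|\ge3$ for some $w\in K$, choose $w'\in K\setminus\{w\}$ not adjacent to $w$, and consider $G_w*G_{w'}$. Otherwise $|K|\ge3$, so some $w\in K$ is non-adjacent to two other vertices $w',w''\in K$, and we consider $G_w*G_{\{w',w''\}}$. In both cases we have a free product of two nontrivial groups that are not both of order $2$. Such a group contains $F_2$.

If $K$ is dihedral, then $G_K$ contains $\mathbb Z$. So (1) and Lemma 2.2 give $\rho_K(R)\gtrsim R^{\delta(K)}$ for every irreducible $K$ with $|K|\ge2$.

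Choose $U'$ attaining the maximum in the definition of $d(V)$. Let $J$ be the clique formed by its one-vertex factors. By (2),
$$\rho_G(R)\gtrsim R^{\,d(V)-\sum_{w\in J}d_w}\,\rho_J(R/2).\tag{8}$$
Part (2) of the theorem follows from (8) and a further application of (2).

For part (3), apply part (1) with the exponents $\operatorname{rd}(G_w)+\varepsilon$ at the infinite vertex groups, and let $\varepsilon\to0$. This gives $\operatorname{rd}(G)\le d(V)$. If $\operatorname{rd}(G_J)=\sum_{w\in J}d_w$, then (8) gives the reverse inequality. By (2), this proviso holds whenever all the ratios $\log\rho_{G_w}(R)/\log R$ converge. ∎

## 6. Proofs of Corollary B and Theorem C

*Proof of Corollary B.* For (1), apply Theorem A(2) with $d_w=1/2$ for infinite cyclic $G_w$ and $d_w=0$ for finite $G_w$. This gives $\rho_G(R)\asymp R^{d(V)}$. The proof of the lower bound exhibits a subgroup $F_2^m\times\mathbb Z^n$ with $3m+n=2d(V)$. Conversely, any subgroup $F_2^m\times\mathbb Z^n$ forces $\rho_G(R)\gtrsim R^{(3m+n)/2}$, by (1), (2) and Lemma 2.2. So $3m+n\le2d(V)$.

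Part (2) is Theorem A(3) for two non-adjacent vertices. If one of the two groups has infinite degree, then both sides are infinite. ∎

*Proof of Theorem C.* Let $s=\sup_{U\text{ finite}}\operatorname{rd}(G_U)$. By (1), $\operatorname{rd}(G,\ell)\ge s$ for every length function $\ell$.

Suppose that $s<\infty$, and let $\varepsilon>0$. Enumerate the vertices as $w_1,w_2,\dots$ and put $U_n=\{w_1,\dots,w_n\}$. Choose $C_n$ such that $\rho_{U_n}(R)\le C_nR^{s+\varepsilon}$ for $R\ge1$, with respect to word length. Multiply the word length of $G_{w_n}$ by $k_n=\max(n,C_n^{1/\varepsilon})$, and let $\ell$ be the resulting graph product length on $G$.

Given a large $R$, let $n$ be the largest index with $k_n\le R$. The $\ell$-ball of radius $R$ lies in the word ball of radius $R$ in $G_{U_n}$. So $\rho_G(R)\le C_nR^{s+\varepsilon}\le R^{s+2\varepsilon}$. This proves that $\inf_\ell\operatorname{rd}(G,\ell)=s$.

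If the two conditions of the theorem hold, then Theorem A(3) gives
$$s\le m\cdot\max\{3/2,\ \sup_w\operatorname{rd}(G_w)\}<\infty.$$
Conversely, $s\ge\sup_w\operatorname{rd}(G_w)$. Also, if a finite set $U$ has $m$ factors $K$ with $G_K$ infinite, then $s\ge m/2$ by (2) and Lemma 2.2. So $s<\infty$ implies both conditions. ∎

## 7. Proof of Theorem D

We work in a Cayley graph of $G$, and call the left cosets of the $H_i$ *peripheral*. For a geodesic $\gamma$ that meets the closed $\sigma$-neighbourhood of a peripheral coset $P$, let $I(\gamma,P)$ be the segment of $\gamma$ between its first and last points in that neighbourhood.

By results of Druţu and Sapir, there are constants $\sigma,\sigma',\eta$ with the following properties.

- For every geodesic triangle with cyclically oriented sides $\gamma_1,\gamma_2,\gamma_3$, there is a peripheral coset $P$ for which all three segments $I(\gamma_i,P)$ are defined, and the last point of $I(\gamma_i,P)$ is within $\eta$ of the first point of $I(\gamma_{i+1},P)$. This is property $(*)$ of [DS1, §2.2].
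- Each $I(\gamma,P)$ lies in the $\sigma'$-neighbourhood of $P$. This is the quasiconvexity of peripheral cosets [DS2, Lemma 4.15], which also implies that the $H_i$ are undistorted.

Put $\kappa=\sigma+\eta$ and fix $R\ge1$. For every $g$, choose a geodesic $\gamma_g$ from $1$ to $g$. A *cut* of $g$ is a triple $(P,x,x')$ such that:

- $P$ is a peripheral coset for which $I=I(\gamma_g,P)$ is defined and contains a point within $R+\eta$ of an end of $\gamma_g$;
- $x,x'\in P$ are within $\kappa$ of the first and last points of $I$, respectively.

Its factorisation is $g=xay^{-1}$, with $a=x^{-1}x'$ and $y=g^{-1}x'$. Its type is the index of the subgroup of which $P$ is a coset. Its scale is the largest power of $2$ not exceeding $\max\{1,R/(1+|I|)\}$, where $|I|$ is the length of $I$. We check the hypotheses of Proposition 2.3 for the ball of radius $R$.

(i) By local finiteness, each $P$ gives boundedly many cuts, and each point of the Cayley graph is within $\sigma'+1$ of boundedly many peripheral cosets. So $O(R)$ cosets occur, and their segments $I$ overlap with bounded multiplicity. Each such $I$ has a subsegment of length $\min(|I|,R)$ lying within $2R+\eta$ of an end of $\gamma_g$. Hence $\sum_P\min(1+|I|,R)=O(R)$. Since $1/t\le2\min(1+|I|,R)/R$, condition (i) holds with $M$ independent of $R$.

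(ii) Given a triangle with $|g_1|\le R$, define $o_i$ as in Section 5. Apply $(*)$ to the sides $o_i\gamma_{g_i}$ to obtain a coset $P$. Choose $z_i\in P$ within $\sigma$ of the first point of $I(o_i\gamma_{g_i},P)$.

Side $1$ has length at most $R$, so each of the three segments contains a point within $R+\eta$ of an end of its side. Thus $(o_i^{-1}P,\ o_i^{-1}z_i,\ o_i^{-1}z_{i+1})$ is a cut of $g_i$. Its factorisation is $x_ia_ix_{i+1}^{-1}$ with $x_i=o_i^{-1}z_i$, as required.

(iii) The three middle terms lie in the same peripheral subgroup. We have $|a_1|\le R+2\kappa$, and $|a_i|\le R/t_i+2\kappa$ whenever $t_i>1$. Let $t=\max_it_i$, so that $t\le R$. One of the sets $S_i^\lambda$ then lies in the ball of radius $R/t+2\kappa$. As the peripheral subgroups are undistorted and $s\ge3/2$,
$$\tau_\lambda\lesssim(R/t)^s\le R^s\,t^{-3/2}.$$
This is (I).

Therefore $\rho_G(R)\lesssim R^s$. This gives the upper bound for $\operatorname{rd}(G)$, and the lower bound follows from (1) and Lemma 2.2. ∎
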